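\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,listings}
\usepackage[margin=28mm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{context}[theorem]{Context}
\newtheorem{algorithm}[theorem]{Algorithm}
\newtheorem*{gencontext}{General context}
\newtheorem*{conjecture}{Conjecture}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\R}{\mathbf R}
\newcommand{\B}{\mathbf B}
\newcommand{\A}{\mathbf A}
\newcommand{\K}{\mathbf K}
\newcommand{\F}{\mathbf F}
\newcommand{\m}{\mathfrak m}
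\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\df}{def}

\title{A skew Cayley--Hamilton theorem for Pr\"ufer domains\\
and Krattenthaler's conjecture on P-recursive sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove Krattenthaler's conjecture: if two sequences $(a_n)$ and $(b_n)$ satisfy linear recurrences over $\ZZ[n]$ with leading coefficient~$n$, then so does $(n!\,a_nb_n)$. The order of the new recurrence is polynomial in the given orders and degrees, whatever the size of the coefficients. This bound comes from a Cayley--Hamilton theorem for pseudo-linear maps over $\R[X]$, where $\R$ is a Pr\"ufer domain. The same method bounds the least order of a monic left multiple of a difference or differential operator over~$\ZZ[X]$.
\end{abstract}

\noindent MSC 2020: 68W30, 11B37, 16S36, 13F05, 13P10.

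\smallskip
\noindent Keywords: P-recursive sequence, Krattenthaler's conjecture, leading coefficient ideal, Ore operator, complete desingularisation, pseudo-linear map, valuation domain, Pr\"ufer domain.

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

A recurrence for a product of P-recursive sequences is usually found by linear algebra over $\QQ(n)$, with little control over its leading coefficient. Desingularisation \cite{ABH,CJKS} removes the superfluous polynomial factors of this coefficient, but over~$\ZZ$ it may leave an integer factor in their place. Krattenthaler conjectured that, if $(a_n)$ and $(b_n)$ satisfy recurrences over $\ZZ[n]$ with leading coefficient exactly~$n$, then so does $(n!\,a_nb_n)$ (see \cite[Section~5]{Z1} and \cite[Conjecture~3.4.1]{Z2}). Zhang gave an algorithm that tests any given instance \cite{Z1}. He also proved two special cases: that in which one recurrence has order~$1$, and that of the orders $2$ and~$3$ \cite[Section~3.5]{Z2}.

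We prove the conjecture in full. For recurrences of orders $s$ and~$t$ with coefficients of degree at most $d\geq1$, we obtain a recurrence of order at most
\[
 st+\tfrac12\,d\,(st-1)(st+2),
\]
and the linear growth in~$d$ is unavoidable (Theorem~\ref{thm:Z} and Example~\ref{ex:lower}). The existence statement holds for any number of factors, any common leading coefficient, and any commutative base ring, and it has a $q$-analogue (Theorem~\ref{thm:product}). The polynomial bound holds over Pr\"ufer domains, and in particular over B\'ezout domains. It rests on a skew Cayley--Hamilton theorem (Theorem~\ref{thm:CH}), whose proof also gives an a priori order bound for monic left multiples of Ore operators (Corollary~\ref{cor:monic}).

\section{Pseudo-linear maps over a polynomial ring}

\begin{gencontext}
Rings of coefficients are commutative and unital. We fix such a ring~$\R$ and put $\B=\R[X]$. We are given
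\begin{itemize}
\item an $\R$-algebra automorphism $\sigma$ of $\B$ with $\sigma(X)=qX+\kappa$, where $q\in\R^\times$ and $\kappa\in\R$;
\item an $\R$-linear map $\delta\colon\B\to\B$ with $\delta(fg)=\sigma(f)\delta(g)+\delta(f)g$ and $\deg\delta(X)\leq1$.
\end{itemize}
When $\R$ is a domain, $\K$ denotes its field of fractions.
\end{gencontext}

We have $\delta(1)=0$ and
\begin{equation}\label{eq:delta}
 \delta(X^k)=\delta(X)\sum_{i=0}^{k-1}\sigma(X)^iX^{k-1-i},
\end{equation}
so that neither $\sigma$ nor $\delta$ increases degrees. The \emph{shift case} is $\sigma(X)=X+1$, $\delta=0$. The \emph{differential case} is $\sigma=\mathrm{id}$, $\delta=d/dX$.

\begin{definition}[Pseudo-linear maps, see \cite{BP}]\leavevmode
\begin{itemize}
\item An additive endomorphism $\theta$ of a $\B$-module $U$ is \emph{pseudo-linear} if
\[
 \theta(fv)=\sigma(f)\theta(v)+\delta(f)v\qquad(f\in\B,\ v\in U).
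\]
Such a map is $\R$-linear.
\item The \emph{degree} of a vector or matrix over $\B$ is the largest degree of its entries.
\item A pseudo-linear map on $\B^r$ is determined by the images $\theta(e_1),\dots,\theta(e_r)$ of the canonical basis, which may be chosen freely. Its \emph{degree} is the largest of their degrees. If this is at most $D\geq0$, then $\deg\theta(v)\leq\deg v+D$ for all~$v$.
\end{itemize}
\end{definition}

\begin{definition}[Index, rank, and defect]\label{def:index}
Let $\theta$ be pseudo-linear on $U$ and let $w\in U$. For $k\geq0$, put
\[
 N_k=\sum_{0\leq i<k}\B\,\theta^iw,\qquad N=\bigcup_kN_k,\qquad
 I_k=\{\,f\in\B\mathrel;f\,\theta^kw\in N_k\,\}.
\]
\begin{itemize}
\item $I_k$ is the $k$th \emph{leading coefficient ideal} of $w$. We have $N_{k+1}/N_k\simeq\B/I_k$.
\item The vector $w$ is \emph{integral} if $1\in I_k$ for some $k$. The least such $k$ is its \emph{index} $\ind(w)$.
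\item Suppose that $\R$ is a domain. The \emph{rank} of $w$ is $\rk(w)=\dim_{\K(X)}\K(X)\otimes_\B N$. If $\rho=\rk(w)$ is finite, the \emph{defect} of $w$ is $\df(w)=\dim_\K\K\otimes_\R(N/N_\rho)$.
\end{itemize}
\end{definition}

\begin{lemma}[Leading coefficient ideals, compare {\cite[Section~4]{Z1}}]\label{lem:chain}\leavevmode
\begin{enumerate}
\item We have $\sigma(I_k)\subseteq I_{k+1}$. In particular, $N_{k+1}=N_k$ implies $N=N_k$, and $w$ is integral if and only if $N$ is finitely generated.
\item If $\R$ is a domain and $\rho=\rk(w)$ is finite, then $N_\rho$ is free with basis $(w,\dots,\theta^{\rho-1}w)$, and $N/N_\rho$ is a torsion $\B$-module.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Pseudo-linearity gives $\theta(N_k)\subseteq N_{k+1}$. If $f\in I_k$, then
\[
 \sigma(f)\,\theta^{k+1}w=\theta(f\,\theta^kw)-\delta(f)\,\theta^kw\in N_{k+1}.
\]
The other assertions follow by taking $f=1$.

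(2) The vectors $w,\dots,\theta^{k-1}w$ are linearly independent exactly when $I_0=\dots=I_{k-1}=0$. Hence there is a least $k$ with $I_k\neq0$, and $N_k$ is free on these vectors. By~(1), all the later ideals are nonzero. So $N/N_k$ is torsion and $k=\rho$.
\end{proof}

An integral vector over a domain thus has a finite defect, because $\K\otimes_\R(N/N_\rho)$ is a finitely generated torsion $\K[X]$-module.

\section{The algorithms}

\subsection{The context}

The algorithms below call one subroutine: a membership test for finitely generated submodules of~$\B^r$ which returns the coefficients of a linear combination. Gr\"obner bases for modules provide it over $\ZZ$ and its quotients (see \cite[Sections 2, 4, and~6]{GLNY}). This subroutine matters only for computation. The identities that we prove are valid over every ring.

Sequences are handled as follows.

\begin{context}\label{context}
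Here $\delta=0$, $\Omega$ is a commutative $\R$-algebra, and $(\xi_n)_{n\in\ZZ}$ is a sequence in~$\Omega$ with $\xi_{n+1}=q\xi_n+\kappa$. For a polynomial or a polynomial matrix~$f$, we write $f[n]=f(\xi_n)$, so that
\[
 \sigma(f)[n]=f[n+1].
\]
In the shift case we take $\xi_n=n$. Sequences have values in~$\Omega$ and are indexed by~$\ZZ$. Those given only for $n\geq0$ are extended by zero.
\end{context}

\subsection{The monic relation algorithm}

\[
\begin{tabular}{rl}
\texttt{Input}&a pseudo-linear map $\theta$ on $\B^r$ and $w\in\B^r$.\\
\texttt{Output}&$\mu=\ind(w)$ and $\lambda_0,\dots,\lambda_{\mu-1}\in\B$ with $\theta^\mu w=\sum_{k<\mu}\lambda_k\theta^kw$.
\end{tabular}
\]

\begin{algorithm}\label{alg:monic}\leavevmode
\begin{lstlisting}
$\mu\gets0$; $w_0\gets w$;
while $w_\mu\notin\B w_0+\dots+\B w_{\mu-1}$ do
  $w_{\mu+1}\gets\theta(w_\mu)$; $\mu\gets\mu+1$
od;
find $\lambda_0,\dots,\lambda_{\mu-1}$ such that $w_\mu=\lambda_0w_0+\dots+\lambda_{\mu-1}w_{\mu-1}$
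\end{lstlisting}
\end{algorithm}

Termination is proved in Section~\ref{sec:termination}. The number of iterations is estimated in Sections \ref{sec:valuation} and~\ref{sec:prufer}.

\subsection{The elimination algorithm}

We work in Context~\ref{context}. Consider a sequence $(c_n)$ in $\Omega$ and a sequence $(v_n)$ of columns in $\Omega^r$ such that
\begin{equation}\label{eq:system}
 \left\{\begin{aligned}
 P[n]\,c_n&=f[n]\,c_{n-1}+h[n]\,v_{n-1},\\
 v_n&=g[n]\,c_{n-1}+M[n]\,v_{n-1}.
 \end{aligned}\right.
\end{equation}
Here $P,f\in\B$, while $h$ is a row, $g$ a column, and $M$ a square matrix over~$\B$, all of size $r\geq0$. The point is that $P$ multiplies only the unknown that we want to keep. We regard $c$ as the input and $Pc$ as the output of a linear system with state~$v$, and we pass to an input--output equation, as in systems theory. If the state is eliminated by a \emph{monic} relation, the leading coefficient remains~$P$.
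\[
\begin{tabular}{rl}
\texttt{Input}&$P,f,g,h,M$.\\
\texttt{Output}&$\ell\geq1$ and $\gamma_1,\dots,\gamma_\ell\in\B$ as in Proposition~\ref{prop:elim}.
\end{tabular}
\]

\begin{algorithm}\label{alg:elim}\leavevmode
\begin{lstlisting}
define $\theta(y)=\sigma(y)M$ for rows $y\in\B^r$;
compute $\mu,\lambda_0,\dots,\lambda_{\mu-1}$ for $(\theta,h)$ by Algorithm $\ref{alg:monic}$;
$\lambda_{-1}\gets0$; $\lambda_\mu\gets-1$; $\ell\gets\mu+1$; $f_0\gets f$;
for $j$ from $1$ to $\mu$ do $f_j\gets\sigma(\theta^{j-1}h)\,g$ od;
for $i$ from $1$ to $\ell$ do
  $\gamma_i\gets\sigma^{-\mu}(\lambda_{\mu-i})\,\sigma^{-i}(P)-\sum_{j=0}^{i-1}\sigma^{-\mu}(\lambda_{\mu-i+1+j})\,\sigma^{1-i}(f_j)$
od
\end{lstlisting}
\end{algorithm}

\begin{proposition}[Elimination preserves the leading coefficient]\label{prop:elim}
Suppose that $h$ is integral for~$\theta$, and define $\ell$ and the $\gamma_i$ as in Algorithm~\ref{alg:elim}. If \eqref{eq:system} holds for all $n\geq n_0$, then
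\begin{equation}\label{eq:goal}
 P[n]\,c_n=\gamma_1[n]\,c_{n-1}+\dots+\gamma_\ell[n]\,c_{n-\ell}
 \qquad\text{for all }n\geq n_0+\ell-1.
\end{equation}
\end{proposition}

\begin{proof}
Put $h_k=\theta^kh$. We claim that, for $0\leq k\leq\mu$ and $\nu\geq n_0$,
\begin{equation}\label{eq:unroll}
 P[\nu+k]\,c_{\nu+k}-\sum_{j=0}^{k}f_j[\nu+k-j]\,c_{\nu+k-j-1}=h_k[\nu]\,v_{\nu-1}.
\end{equation}
For $k=0$ this is the first line of~\eqref{eq:system}. Suppose that it holds for some $k<\mu$, and write it at $\nu+1$. By the second line of~\eqref{eq:system}, its right-hand side is
\[
 h_k[\nu+1]\,v_\nu=\sigma(h_k)[\nu]\bigl(g[\nu]\,c_{\nu-1}+M[\nu]\,v_{\nu-1}\bigr)
 =f_{k+1}[\nu]\,c_{\nu-1}+h_{k+1}[\nu]\,v_{\nu-1}.
\]
Moving the first term to the left gives \eqref{eq:unroll} for $k+1$.

Now let $n\geq n_0+\mu$ and $\nu=n-\mu$. Multiply \eqref{eq:unroll} by $\lambda_k[\nu]$ and sum over $0\leq k\leq\mu$. The right-hand side vanishes because $\sum_{k=0}^\mu\lambda_kh_k=0$. On the left, the coefficient of $c_n$ is $-P[n]$. For $1\leq i\leq\mu+1$, the coefficient of $c_{n-i}$ is
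\[
 \lambda_{\mu-i}[n-\mu]\,P[n-i]-\sum_{j=0}^{i-1}\lambda_{\mu-i+1+j}[n-\mu]\,f_j[n-i+1]=\gamma_i[n].
\]
No other term occurs.
\end{proof}

\section{Termination over an arbitrary ring}\label{sec:termination}

The use of an ascending chain to produce a monic relation is well known. It underlies the Ore property of monic skew polynomials over a Noetherian ring (see~\cite{RSS}) and the closure properties of monic recurrences in~\cite{NP}. We need the following uniform version.

\begin{theorem}[Termination of the monic relation algorithm]\label{thm:term}
For all $r,D,E\geq0$ there is an integer $\mu(r,D,E)$, independent of $\R$, $\sigma$, and~$\delta$, with the following property. If $\theta$ is pseudo-linear of degree $\leq D$ on $\B^r$ and $w\in\B^r$ has degree $\leq E$, then $w$ is integral and $\ind(w)\leq\mu(r,D,E)$.
\end{theorem}

\begin{proof}
Regard $q$, $\kappa$, and the coefficients of $\delta(X)$, of the $\theta(e_i)$, and of~$w$ as indeterminates. Let $\R_0$ be the polynomial ring over $\ZZ$ in these finitely many indeterminates, with $q$ inverted. Formula~\eqref{eq:delta} defines a $\sigma$-derivation of $\R_0[X]$, so that we get a generic pair $(\theta,w)$ over~$\R_0$. The ring $\R_0[X]$ is Noetherian, so the generic vector is integral by Lemma~\ref{lem:chain}. Let $\mu(r,D,E)$ be its index.

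Every instance is the image of the generic one under a homomorphism $\R_0\to\R$. The induced maps commute with $\sigma$, $\delta$, and~$\theta$, and hence carry the generic monic relation to a monic relation of the same order.
\end{proof}

This proof gives no usable estimate. We obtain one in the next two sections.

\section{The case of a valuation domain}\label{sec:valuation}

In this section $\R$ is a \emph{valuation domain}: a domain in which, of any two elements, one divides the other. Fields are included. We write $\m$ for the maximal ideal and $\F=\R/\m$. A polynomial is \emph{primitive} if its image in $\F[X]$ is nonzero. Products of primitive polynomials are primitive, and every nonzero polynomial is a scalar multiple of a primitive one.

\begin{lemma}[Reduction does not increase the rank]\label{lem:rank}
Let $\A$ be $\R$ or $\R[X]$, and let $Q$ be an $\A$-module of finite rank~$\rho$ without $\R$-torsion. Then $Q/\m Q$ has rank at most $\rho$ over $\A/\m\A$.
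\end{lemma}

\begin{proof}
Any $\rho+1$ elements of $Q$ satisfy a nontrivial relation $\sum f_iv_i=0$ with $f_i\in\A$. Among the coefficients of the~$f_i$, one divides all the others. As $Q$ has no $\R$-torsion, we may divide the relation by this coefficient. The resulting relation is nontrivial modulo~$\m$.
\end{proof}

For the rest of the section, $\theta$ is a pseudo-linear map on a torsion-free $\B$-module, $w$~is an integral vector, $\rho=\rk(w)$, and $Q=N/N_\rho$. Since $\sigma$, $\delta$, and $\theta$ are $\R$-linear, $\theta$~induces a pseudo-linear map on the $\F[X]$-module $\overline N=N/\m N$. This module is generated by the iterates of the class~$\overline w$ of~$w$. The submodule $\overline N_k$ attached to~$\overline w$ by Definition~\ref{def:index} is the image of~$N_k$, and
\begin{equation}\label{eq:Qbar}
 \overline N/\overline N_\rho=Q/\m Q.
\end{equation}
It is essential that we reduce $N$ itself, and not an ambient free module.

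The next lemma is the main step. Its first assertion is in the spirit of Grigoriev's observation that scalar equations derived from a regularly perturbed linear differential system are not singularly perturbed (see~\cite{Ya}).

\begin{lemma}[Saturation]\label{lem:sat}
The module $Q$ is annihilated by a primitive polynomial, and it has no $\R$-torsion.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:rank}, $\rk(\overline w)\leq\rho$. By Lemma~\ref{lem:chain}(2) over~$\F$ and by~\eqref{eq:Qbar}, $Q/\m Q$ is a torsion $\F[X]$-module. As $w$ is integral, $Q$ has finitely many generators $y_1,\dots,y_s$. So there is a primitive $f$ with $fQ\subseteq\m Q$. Write $fy_i=\sum_jZ_{ij}y_j$ with $Z_{ij}\in\m[X]$. Then $g=\det(f\,\mathrm{Id}-Z)$ annihilates~$Q$, and $g$ is primitive because $g\equiv f^s$ modulo $\m[X]$.

Now let $v\in N$ and $a\in\R\setminus\{0\}$ satisfy $av\in N_\rho$. Write
\[
 av=\sum_{i<\rho}a_i\,\theta^iw,\qquad gv=\sum_{i<\rho}g_i\,\theta^iw\qquad(a_i,g_i\in\B).
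\]
These iterates of $w$ are linearly independent, so $ga_i=ag_i$. If $a_i\neq0$, write $a_i=b_ia_i'$ with $b_i\in\R$ and $a_i'$ primitive. The primitive polynomial $ga_i'$ has an invertible coefficient, so the equality $b_i\,ga_i'=ag_i$ shows that $a$ divides~$b_i$. Thus $a$ divides every~$a_i$. Since $N$ is torsion-free, we get $v=\sum(a_i/a)\,\theta^iw\in N_\rho$.
\end{proof}

\begin{theorem}[The bound modulo the maximal ideal]\label{thm:local}
With $\mu=\rk(w)+\df(w)$, we have $N=N_\mu+\m N$.
\end{theorem}

\begin{proof}
As an $\R$-module, $Q$ has rank $\df(w)$, and it is torsion-free by Lemma~\ref{lem:sat}. Lemma~\ref{lem:rank} with $\A=\R$, together with~\eqref{eq:Qbar}, gives
\[
 \dim_\F\overline N/\overline N_\rho\leq\df(w).
\]
By Lemma~\ref{lem:chain}(1), the chain $\overline N_\rho\subseteq\overline N_{\rho+1}\subseteq\cdots$ increases strictly until it reaches~$\overline N$. It therefore does so in at most $\df(w)$ steps.
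\end{proof}

\section{The skew Cayley--Hamilton theorem for a Pr\"ufer domain}\label{sec:prufer}

A domain is a \emph{Pr\"ufer domain} if its localisation at each prime ideal is a valuation domain. B\'ezout domains and Dedekind domains are examples.

\begin{theorem}[The index is at most the rank plus the defect]\label{thm:defect}
Let $\R$ be a Pr\"ufer domain, $\theta$ a pseudo-linear map on a torsion-free $\B$-module, and $w$ an integral vector. Then $\ind(w)\leq\rk(w)+\df(w)$.
\end{theorem}

\begin{proof}
Put $\mu=\rk(w)+\df(w)$ and $T=N/N_\mu$, a finitely generated $\B$-module. Let $\mathfrak P$ be a maximal ideal of~$\B$ and $\mathfrak p=\mathfrak P\cap\R$. The $\R$-linear maps $\sigma$, $\delta$, and $\theta$ extend to the localisations at $\R\setminus\mathfrak p$. The vector $w$ remains integral, with the same rank and defect. Theorem~\ref{thm:local} over $\R_{\mathfrak p}$ gives $T_{\mathfrak p}=\mathfrak pT_{\mathfrak p}$. Hence $T_{\mathfrak P}=\mathfrak PT_{\mathfrak P}$, and $T_{\mathfrak P}=0$ by Nakayama's lemma. This holds for every~$\mathfrak P$, so $T=0$.
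\end{proof}

The rank and the defect are invariants over~$\K$, so they can be estimated by degrees alone.

\begin{theorem}[Skew Cayley--Hamilton theorem]\label{thm:CH}
Let $\R$ be a Pr\"ufer domain, $\theta$ a pseudo-linear map of degree $\leq D$ on $\B^r$, and $w\in\B^r$ of degree $\leq E$, where $D,E\geq0$. Then there is a relation
\[
 \theta^\mu w=\lambda_0w+\dots+\lambda_{\mu-1}\theta^{\mu-1}w
 \quad\text{with }\lambda_k\in\R[X]\text{ and }\mu\leq r(E+1)+D\binom r2.
\]
\end{theorem}

\begin{proof}
The vector $w$ is integral by Theorem~\ref{thm:term}, and we may suppose it nonzero. Let $\rho=\rk(w)\leq r$. The matrix with rows $w,\dots,\theta^{\rho-1}w$ has a nonzero minor $\Delta$ of order~$\rho$. Since $\deg\theta^kw\leq E+kD$, we have $\deg\Delta\leq\rho E+D\binom\rho2$.

Let $\pi$ be the projection onto the $\rho$ coordinates used in~$\Delta$. It is injective on the $\K(X)$-span of these rows, and this span contains~$N$. Hence $\K\otimes_\R(N/N_\rho)$ embeds into $\K[X]^\rho/\pi(\K\otimes_\R N_\rho)$. By the Smith normal form, the latter space has dimension $\deg\Delta$. So $\df(w)\leq\deg\Delta$, and Theorem~\ref{thm:defect} applies.
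\end{proof}

For $D=E=0$ we recover the bound $r$ of the usual Cayley--Hamilton theorem.

\begin{example}[Sharpness]
Take $\R=\ZZ$ in the shift case.
\begin{enumerate}
\item Let $D=0$ and $\theta(e_i)=i\,e_i$, and put $\mu=r(E+1)$. The sequences $k\mapsto i^kk^j$, for $1\leq i\leq r$ and $0\leq j\leq E$, form a basis of the solutions of a recurrence of order~$\mu$ with constant coefficients. Hence there is $w=(w_1,\dots,w_r)$ of degree $\leq E$ such that $\sum_ii^kw_i(k)$ vanishes for $0\leq k<\mu-1$ but not for $k=\mu-1$. The map $v\mapsto\sum_iv_i(0)$ vanishes on $N_{\mu-1}$ but not on $\theta^{\mu-1}w$. So $\ind(w)=r(E+1)$.
\item Let $r=2$, $w=e_1$, $\theta(e_1)=e_1+fe_2$, and $\theta(e_2)=e_2$, with $f=X(X-1)\cdots(X-D+1)$. At $X=0$, the second coordinate of $\theta^kw$ is $f(0)+\dots+f(k-1)$. This vanishes for $k\leq D$ but not for $k=D+1$. So $\ind(w)=D+2$, which is the bound for $E=0$.
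\end{enumerate}
\end{example}

\subsection*{How large is a monic left multiple?}
\addcontentsline{toc}{subsection}{How large is a monic left multiple?}

Let $\K(X)[\partial]$ be the Ore algebra defined by $\partial f=\sigma(f)\partial+\delta(f)$. Left multiples are taken in this algebra. In the shift case, a monic left multiple with coefficients in $\ZZ[X]$ certifies that a solution with enough integer initial values is an integer sequence (see~\cite{ABH,Z1}). Zhang's algorithm finds such a multiple, when there is one, by computing a saturated left ideal. Order bounds for desingularisation over a field are given in~\cite{CJKS}. In the monic case, they transfer to~$\R$ as follows.

\begin{corollary}[Order of a monic left multiple]\label{cor:monic}
Let $\R$ be a Pr\"ufer domain, and let $L\in\R[X][\partial]$ have order~$r$ and a leading coefficient of degree~$d$. Suppose that $L$ has a monic left multiple of order $k$ in $\K[X][\partial]$. If $L$ has a monic left multiple in $\R[X][\partial]$, then it has one of order at most $r+(k-r)d$.
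\end{corollary}

\begin{proof}
Let $\theta$ be left multiplication by $\partial$ on $\K(X)[\partial]/\K(X)[\partial]L$, and let $w$ be the class of~$1$. Monic relations for $w$ are the same as monic left multiples of $L$ in $\R[X][\partial]$. So $w$ is integral, and $\rk(w)=r$.

The leading coefficient of $L$ lies in~$I_r$. By Lemma~\ref{lem:chain}(1), each $I_j$ with $j\geq r$ contains a polynomial of degree~$d$, so that $\K\otimes_\R(N_{j+1}/N_j)$ has dimension at most~$d$. This space vanishes for $j\geq k$. Thus $\df(w)\leq(k-r)d$, and we conclude by Theorem~\ref{thm:defect}.
\end{proof}

\begin{example}
In the shift case over $\ZZ$, let $f=X^2+1$ and $L=f\partial-\sigma(f)$. The left multiples of $L$ are the operators that annihilate~$f$. As $f$ and $\sigma(f)$ are coprime in $\QQ[X]$, we may take $k=2$. Over~$\ZZ$, the operator $(\partial-1)^3$ is a monic left multiple. There is none of order at most~$2$, because $5$ divides $f(2)$ and $f(3)$ but not~$f(4)$. So the bound $r+(k-r)d=3$ is attained.
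\end{example}

\section{The product theorem and Krattenthaler's conjecture}

\begin{conjecture}[Krattenthaler, see {\cite[Section~5]{Z1}}]
Suppose that $(a_n)_{n\geq0}$ and $(b_n)_{n\geq0}$ satisfy
\begin{equation}\label{eq:ab}
 n\,a_n=\sum_{i=1}^s\alpha_i(n)\,a_{n-i},\qquad
 n\,b_n=\sum_{j=1}^t\beta_j(n)\,b_{n-j},
\end{equation}
with $\alpha_i,\beta_j\in\ZZ[X]$. Then $c_n=n!\,a_nb_n$ satisfies a recurrence of the same form.
\end{conjecture}

We prove a more general statement.

\begin{theorem}[Product theorem]\label{thm:product}
Let $\R$ be any ring and let $\delta=0$. Fix integers $m,s_1,\dots,s_m\geq1$ and $d\geq0$, and put $S=s_1\cdots s_m$. Let $P$ and $\alpha_{k,i}$, for $1\leq k\leq m$ and $1\leq i\leq s_k$, be elements of~$\B$ of degree $\leq d$. Then there are $\ell\geq1$ and $\gamma_1,\dots,\gamma_\ell\in\B$ with the following property.

In Context~\ref{context}, let $a^{(1)},\dots,a^{(m)}$ and $\omega$ be sequences such that, for all $n\geq n_0$,
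\[
 P[n]\,a^{(k)}_n=\sum_{i=1}^{s_k}\alpha_{k,i}[n]\,a^{(k)}_{n-i}\quad(1\leq k\leq m),
 \qquad\omega_n=P[n]^{m-1}\omega_{n-1}.
\]
Then $c_n=\omega_na^{(1)}_n\cdots a^{(m)}_n$ satisfies~\eqref{eq:goal}.

The order $\ell$ is bounded in terms of $m$, $S$, and $d$ alone. If $\R$ is a Pr\"ufer domain, one can take
\begin{equation}\label{eq:bound}
 \ell\leq S+md\,(S-1)+(m-1)\,d\binom{S-1}2.
\end{equation}
\end{theorem}

\begin{proof}
We shall exhibit $c$ as part of a solution of a system~\eqref{eq:system}.

Let $C_k$ be the square matrix indexed by $\{0,\dots,s_k-1\}$ whose row~$0$ is $(\alpha_{k,1},\dots,\alpha_{k,s_k})$, and whose row $i\geq1$ has a~$1$ in column $i-1$ and zeros elsewhere. For $n\geq n_0$ we have
\begin{equation}\label{eq:comp}
 \sum_{j=0}^{s_k-1}(C_k)_{ij}[n]\,a^{(k)}_{n-1-j}=
 \begin{cases}P[n]\,a^{(k)}_n&\text{if }i=0,\\ a^{(k)}_{n-i}&\text{if }i\geq1.\end{cases}
\end{equation}
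For a multi-index $I=(i_1,\dots,i_m)$ with $0\leq i_k<s_k$, let $z(I)$ be the number of its zero entries, and put
\[
 u_I(n)=\omega_n\prod_{k=1}^ma^{(k)}_{n-i_k},\qquad
 C_{IJ}=\prod_{k=1}^m(C_k)_{i_kj_k}.
\]
Then $u_0(n)=c_n$ and $\deg C_{IJ}\leq z(I)\,d$. Multiplying together $\omega_{n-1}$ and the $m$ equalities \eqref{eq:comp} for $i=i_k$ gives
\begin{equation}\label{eq:tensor}
 \sum_JC_{IJ}[n]\,u_J(n-1)=P[n]^{z(I)}\,\omega_{n-1}\prod_{k=1}^ma^{(k)}_{n-i_k}.
\end{equation}
If $I=0$, then $z(I)=m$, and \eqref{eq:tensor} reads
\[
 P[n]\,c_n=\sum_JC_{0J}[n]\,u_J(n-1).
\]
If $I\neq0$, then $z(I)\leq m-1$. We multiply \eqref{eq:tensor} by $P[n]^{m-1-z(I)}$ and obtain
\[
 u_I(n)=\sum_J\bigl(P^{m-1-z(I)}C_{IJ}\bigr)[n]\,u_J(n-1).
\]
These equations form a system~\eqref{eq:system} with $v_n=(u_I(n))_{I\neq0}$. Its coefficients depend only on $P$ and the~$\alpha_{k,i}$, and
\[
 r=S-1,\qquad\deg h\leq md,\qquad\deg M\leq(m-1)d.
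\]
By Theorem~\ref{thm:term}, $h$ is integral, with index bounded in terms of $m$, $S$, and~$d$. Proposition~\ref{prop:elim} gives \eqref{eq:goal} with $\ell=\ind(h)+1$. Over a Pr\"ufer domain, Theorem~\ref{thm:CH} gives~\eqref{eq:bound}.
\end{proof}

\begin{remark}[A $q$-analogue]
Take $\R=\ZZ[q,q^{-1}]$, $\sigma(X)=qX+1$, $\Omega=\QQ(q)$, $\xi_n=[n]_q=(q^n-1)/(q-1)$, and $P=X$. The sequences that satisfy a recurrence over $\ZZ[q,q^{-1}][\,[n]_q\,]$ with leading coefficient $[n]_q$ are then closed under $(a,b)\mapsto([n]_q!\,a_nb_n)$. This ring $\R$ is not a Pr\"ufer domain, and we do not claim \eqref{eq:bound} for it.
\end{remark}

\subsection{The case of the integers}

\begin{theorem}[Krattenthaler's conjecture]\label{thm:Z}
Let $s,t,d\geq1$, and let $\alpha_i,\beta_j\in\ZZ[X]$ have degree $\leq d$. One can compute $\gamma_1,\dots,\gamma_\ell\in\ZZ[X]$, with
\[
 \ell\leq st+\tfrac12\,d\,(st-1)(st+2),
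\]
that have the following property. If two sequences with values in a commutative ring satisfy \eqref{eq:ab} for all $n\geq n_0$, where $n_0\geq1$, then $c_n=n!\,a_nb_n$ satisfies
\[
 n\,c_n=\gamma_1(n)\,c_{n-1}+\dots+\gamma_\ell(n)\,c_{n-\ell}\qquad\text{for all }n\geq n_0+\ell-1.
\]
If $n_0=1$, the terms of negative index being zero, then this recurrence holds for all~$n$.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:product} in the shift case with $\R=\ZZ$, $m=2$, $P=X$, and $\omega_n=n!$. The $\gamma_i$ are computed by Algorithm~\ref{alg:elim}.

For the last assertion, observe that $nc_n$, $v_n$, $c_{n-1}$, and $v_{n-1}$ all vanish when $n\leq0$. So the system~\eqref{eq:system} holds for every $n\in\ZZ$, and Proposition~\ref{prop:elim} applies with an arbitrary starting index.
\end{proof}

One may prefer the convention that a recurrence is required to hold as soon as all its indices are nonnegative. It then suffices to take $n_0=\max(s,t)$ and to append $n_0-1$ zero coefficients to the~$\gamma_i$.

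\begin{example}[The order must grow with the degree]\label{ex:lower}
Let $s=t=n_0=2$ and $\alpha=(X-3)(X-5)\cdots(X-2d-1)$. Define two sequences of rational numbers by
\[
 n\,a_n=\alpha(n)\,a_{n-1}+a_{n-2},\qquad n\,b_n=b_{n-2},
\]
with $(a_0,a_1)=(1,0)$ and $(b_0,b_1)=(0,1)$. Then $a_1=a_3=\dots=a_{2d+1}=0$, while $a_{2d+2}$ and $a_{2d+3}$ are nonzero. Moreover $b_n$ vanishes exactly for even~$n$. So $c_0=\dots=c_{2d+2}=0$ and $c_{2d+3}\neq0$.

A recurrence as in Theorem~\ref{thm:Z} cannot hold at $n=2d+3$, which forces $\ell\geq2d+3$. The theorem gives $\ell\leq9d+4$. We make no claim of optimality in $s$ and~$t$.
\end{example}

\begin{example}[Free products of finite groups]
For a finite group $G$, the sequence $a_n=|\mathrm{Hom}(G,\mathfrak S_n)|/n!$ satisfies $na_n=\sum_is_i(G)\,a_{n-i}$, where $s_i(G)$ is the number of subgroups of index~$i$ (see \cite[Section~1.1]{LS}). Apply Theorem~\ref{thm:product} with $\omega_n=(n!)^{m-1}$. It shows that, for every free product $\Gamma$ of $m$ finite groups, $|\mathrm{Hom}(\Gamma,\mathfrak S_n)|/n!$ satisfies a recurrence over $\ZZ[n]$ with leading coefficient~$n$.

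To illustrate the elimination, take the free product of the groups of orders $2$ and~$3$. Here $na_n=a_{n-1}+a_{n-2}$ and $nb_n=b_{n-1}+b_{n-3}$. With $v=(u_{01},u_{02},u_{10},u_{11},u_{12})^{\mathrm T}$ we find $f=1$, $g=(1,0,1,X,0)^{\mathrm T}$, and
\[
 \theta(y_1,\dots,y_5)=\bigl(\sigma(y_2)+X\sigma(y_5),\ \sigma(y_3),\ \sigma(y_1),\ \sigma(y_2),\ 0\bigr).
\]
The rows $h_k=\theta^kh$ are
\[
\begin{aligned}
h_0&=(0,1,1,0,1),&h_1&=(X+1,1,0,1,0),&h_2&=(1,0,X+2,1,0),\\
h_3&=(0,X+3,1,0,0),&h_4&=(X+4,1,0,X+4,0),&h_5&=(1,0,X+5,1,0),\\
h_6&=(0,X+6,1,0,0),&h_7&=(X+7,1,0,X+7,0),&h_8&=(1,0,X+8,1,0).
\end{aligned}
\]
The proof of Proposition~\ref{prop:elim} works with any monic relation, whether or not its order is minimal. The relation $h_8=2h_5-h_2$ yields
\[
\begin{aligned}
 n\,c_n={}&c_{n-1}+c_{n-2}+(4n-8)\,c_{n-3}+(2n-4)\,c_{n-4}-c_{n-5}\\
 &+(n^2-9n+22)\,c_{n-6}-(2n-12)\,c_{n-7}-(n-7)(n-8)\,c_{n-9}
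\end{aligned}
\]
for the sequence $1,1,1,2,\frac{15}4,\frac{91}{20},\frac{171}{20},\dots$
\end{example}

\subsection{The case of $\ZZ/N\ZZ$}

In this subsection $N$ denotes a positive integer. Polynomial coefficients are periodic modulo~$N$, and the usual Cayley--Hamilton theorem, applied over one period, gives recurrences whose order grows with~$N$. The following bound is uniform in~$N$.

\begin{corollary}[Monic recurrences modulo $N$]
Let $(a_n)$ and $(b_n)$ be sequences in $\ZZ/N\ZZ$. Suppose that, for $n\geq n_0$, they satisfy recurrences of orders $s$ and~$t$ with leading coefficient~$1$ and polynomial coefficients of degree $\leq d$. Put $\ell_0=st+\frac12d(st-1)(st+2)$. Then $(a_nb_n)$ satisfies a recurrence with polynomial coefficients and leading coefficient~$1$, of some order $\ell\leq\ell_0$, for $n\geq n_0+\ell-1$. In particular, if $a_nb_n=0$ for $\ell_0$ consecutive indices $n\geq n_0-1$, then $a_nb_n=0$ for all later indices.
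\end{corollary}

\begin{proof}
Lift the coefficients to $\ZZ[X]$ without increasing their degrees. Then apply Theorem~\ref{thm:product} in the shift case with $\R=\ZZ$, $\Omega=\ZZ/N\ZZ$, $m=2$, $P=1$, and $\omega_n=1$.
\end{proof}

\end{document}
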